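# An elementary proof that the escaping, bounded orbit and bungee sets can all be connected through infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sixsmith showed that there is a transcendental entire function, with only two singular values, whose escaping set, bounded orbit set and bungee set each become connected when infinity is added. We give a short, self-contained proof for the function $ze^{z+1}$. It uses no theorem from complex dynamics. The deepest tool is Montel's theorem.

## 1. Introduction

An entire function $f$, with iterates $f^n$, divides the plane into three sets:

$$
I(f)=\{z: f^n(z)\to\infty\},\qquad BO(f)=\{z:\sup_n|f^n(z)|<\infty\},
$$

$$
BU(f)=\mathbb C\setminus\bigl(I(f)\cup BO(f)\bigr).
$$

They are called the escaping set, the bounded orbit set and the bungee set. The points $z$ and $f(z)$ always lie in the same one of these sets.

Sixsmith [Si, Theorem 1.1 and the remark after it] proved that there is a transcendental entire function with two singular values for which each of the three sets, together with $\infty$, is connected. We prove this in the following explicit form.

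**Theorem 1.** *Let $f(z)=ze^{z+1}$. Then each of*

$$
I(f)\cup\{\infty\},\qquad BO(f)\cup\{\infty\},\qquad BU(f)\cup\{\infty\}
$$

*is a connected subset of the Riemann sphere. The function $f$ has exactly two finite singular values, $-1$ and $0$, and both are fixed points.*

### The previous proof

The only earlier proof I know is that of [Si]. It has four parts.

1. For $I(f)$ it quotes the theorem of Rippon and Stallard [RS1, Theorem 4.1] that $I(f)\cup\{\infty\}$ is always connected.
2. For $BO(f)$ it shows that an unbounded Fatou component in $BO(f)$ suffices. This uses the blowing-up property of the Julia set, a case analysis of Fatou components, and a harmonic measure theorem for wandering domains [OS].
3. For $BU(f)$ it shows that a finite logarithmic asymptotic value in the Julia set suffices. This uses the same tools, together with a path-lifting lemma about continua that cut a logarithmic tract.
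4. It applies these criteria to a function $\alpha\operatorname{erf}(z)+\beta$. The parameters come from a complex solution of $\operatorname{erf}(z)=1$, and the basin containing one asymptotic value is identified from a computer picture.

Substituting a simpler function would improve only the fourth part. For a function with finitely many singular values, one could also trade harmonic measure for the no-wandering-domains theorem [EL], but that is a deeper result.

### What is new

We replace all four parts by one power series identity and two short lemmas.

Lemma 1 rests on the identity $zf'(z)/f(z)=1+z$ and on the invariance of the disc $|1+z|<1$. It removes the need for the Rippon–Stallard theorem, harmonic measure, and any discussion of Fatou components.

Lemma 2 finds bungee points by taking the *set difference of two forward images* of an open set. It removes the need for tracts, covering maps, path lifting and continua.

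Section 2 contains the whole proof. Apart from elementary topology, it uses Cauchy's estimate, the open mapping theorem, and Montel's theorem in this form:

> A sequence of holomorphic functions on a disc, all omitting $0$ and $1$, has a subsequence that converges locally uniformly, either to a holomorphic function or to $\infty$.

Section 3 is a supplement and is not needed for Theorem 1. It shows that the set difference argument also gives Sixsmith's general criterion for the bungee set, without his covering hypothesis.

### Ideas taken from earlier work

The reduction to boundaries of bounded open sets is used in [RS1] and [Si]. The plan of sending a boundary alternately towards $\infty$ and towards an asymptotic value is Sixsmith's. Selecting an orbit by nested compact sets is standard; see [RS2, Lemma 1]. Lemma 1 is in the spirit of Misiurewicz's treatment of $e^z$ [Mi] and of the logarithmic expansion estimate in [EL]. The family $\lambda ze^z$ has long been studied; see [Ba, Mo]. The estimate (1) below is the classical one for the Weierstrass factor $(1-u)e^u$.

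## 2. Proof of Theorem 1

Throughout this section $f(z)=ze^{z+1}$, and

$$
D=\{z:|1+z|<1\},\qquad \mathbb R_+=(0,\infty),\qquad \mathbb R_-=(-\infty,0).
$$

Note that $f$, and hence every iterate of $f$, vanishes only at $0$.

With $u=1+z$ we have

$$
1+f(z)=1+(u-1)e^u=\sum_{j\ge2}\Bigl(\frac1{(j-1)!}-\frac1{j!}\Bigr)u^j .
$$

The coefficients are positive and sum to $1$. So for $|u|\le1$ the series has modulus at most $1$. Equality forces $|u|=1$ and $u^2=u^3$, that is, $u=1$. Hence

$$
f\bigl(\overline D\setminus\{0\}\bigr)\subset D. \tag{1}
$$

Let $B$ be the set of points whose orbit meets $D$. We have $f(x)\in[-1,0)\subset D$ for $x<0$, and $f(x)\ge ex$ for $x>0$. Together with (1), this gives

$$
D\cup\mathbb R_-\subset B\subset BO(f),\qquad \mathbb R_+\subset I(f). \tag{2}
$$

Finally, if $U$ is bounded and open, then $f^n(U)$ is bounded and open, with closure $f^n(\overline U)$. Therefore

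$$
\partial f^n(U)\subset f^n(\partial U). \tag{3}
$$

**Lemma 1.** *Let $U$ be an open set not contained in $B$, and let $r>0$. Then $f^n(U)$ contains the circle $|w|=r$ for some $n\ge1$.*

*Proof.* Choose $z\in U\setminus B$ with $z\neq0$. (If $0\in U$, a small positive number will do.) Let $\Delta\subset U\setminus\{0\}$ be a disc with centre $z$ and radius $\rho$.

Suppose that each $f^n$, $n\ge1$, omits on $\Delta$ some value $a_n$ with $|a_n|=r$. The functions $f^n/a_n$ omit $0$ and $1$ on $\Delta$. By Montel's theorem, a subsequence converges either to a holomorphic function or to $\infty$. In the first case $\Delta$ misses $I(f)$, and in the second it misses $BO(f)$. By (2), either all the sets $f^n(\Delta)$ miss $\mathbb R_+$, or they all miss $\mathbb R_-$.

In both cases there are holomorphic branches $h_n=\log f^n$ on $\Delta$ with $|\operatorname{Im}h_n|<2\pi$. Cauchy's estimate for $e^{ih_n}$ gives $|h_n'(z)|\le e^{4\pi}/\rho$. Write $z_k=f^k(z)$. Since $wf'(w)/f(w)=1+w$, the chain rule gives

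$$
\prod_{k=0}^{n-1}|1+z_k|=|z\,h_n'(z)|\le \frac{e^{4\pi}|z|}{\rho}\qquad(n\ge1).
$$

Every factor is at least $1$, because $z\notin B$. Hence $|1+z_k|\to1$.

So the orbit is bounded, and for each of its accumulation points $w$, both $w$ and $f(w)$ lie on $\partial D$. By (1), $w=0$. Thus $z_k\to0$. This is impossible, since $z_k\ne0$ and $|f(w)|>|w|$ for $0<|w|<1$. ∎

**Lemma 2.** *Let $U$ be a bounded open set not contained in $B$. Then $\partial U$ meets $BU(f)$.*

*Proof.* For $k\ge1$ put

$$
\Omega_k=\{|z|>k\}\quad(k\text{ odd}),\qquad \Omega_k=\{|z|<1/k\}\quad(k\text{ even}).
$$

Starting from $U_0=U$, we construct bounded open sets $U_k\subset\Omega_k$, not contained in $B$, and integers $m_k,n_k\ge1$ such that

$$
\partial U_k\subset f^{m_k}(\partial U_{k-1})\cup f^{n_k}(\partial U_{k-1}). \tag{4}
$$

Suppose $U_{k-1}$ is given. By Lemma 1, some image $P=f^{m_k}(U_{k-1})$ contains the circle $\partial\Omega_k$. There is a positive real number $x\in\Omega_k\setminus\overline P$. For odd $k$, this is because $P$ is bounded. For even $k$, it is because $0\notin\overline{U_{k-1}}$, and hence $0\notin\overline P$.

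By Lemma 1 again, some image $Q=f^{n_k}(U_{k-1})$ contains $x$. Put

$$
U_k=\Omega_k\cap\bigl(Q\setminus\overline P\bigr).
$$

This set is bounded and open, and it contains the point $x\notin B$. Its closure misses the open set $P$, and so misses $\partial\Omega_k$. Hence $\partial U_k\subset\partial P\cup\partial Q$, and (4) follows from (3).

Now let $K_k$ be the set of $z\in\partial U$ for which one can choose $t_j\in\{m_j,n_j\}$, $1\le j\le k$, so that

$$
f^{t_1+\dots+t_j}(z)\in\partial U_j\qquad\text{for all }1\le j\le k.
$$

Then $K_k$ is a finite union of compact sets, and $K_{k+1}\subset K_k$. Also $K_k\neq\emptyset$: take any point of $\partial U_k$ and pull it back $k$ times using (4).

So there is a point $\zeta\in\bigcap_kK_k$. For every $k$ there is an $n\ge k$ with $f^n(\zeta)\in\overline{\Omega_k}$. The orbit of $\zeta$ therefore accumulates at both $0$ and $\infty$, and $\zeta\in\partial U\cap BU(f)$. ∎

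**Connectedness.** Let $X$ be one of $I(f)$, $BO(f)$, $BU(f)$. Suppose that $X\cup\{\infty\}$ is the disjoint union of non-empty relatively closed sets $A$ and $A'$, with $\infty\in A'$. Let $U$ be the set of points strictly closer to $A$ than to $A'$ in the spherical metric. Then $U$ is open, it contains $A$, and its closure in the sphere misses $A'$. So $U$ is a bounded open subset of $\mathbb C$ with

$$
U\cap X\ne\emptyset,\qquad \partial U\cap X=\emptyset. \tag{5}
$$

If $X=BU(f)$, then $U\not\subset B$, and Lemma 2 contradicts (5).

Otherwise, put $L=\mathbb R_+$ if $X=I(f)$, and $L=D\cup\mathbb R_-$ if $X=BO(f)$. By (2), $L$ is an unbounded connected subset of $X$.

Some image $f^n(U)$ meets $L$. If $U\not\subset B$, this follows from Lemma 1. If $U\subset B$, then $X=BO(f)$ and it follows from the definition of $B$. Since $f^n(U)$ is bounded, $L$ meets $\partial f^n(U)$. By (3), some point of $\partial U$ is mapped into $X$ by $f^n$, and so lies in $X$. This again contradicts (5).

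**Singular values.** These are the critical values, the finite asymptotic values, and their limit points. Since $f'(z)=(1+z)e^{z+1}$, the only critical value is $f(-1)=-1$. The fixed point $0$ is an asymptotic value along $\mathbb R_-$.

Suppose $f$ had a finite limit $a\neq0$ along a curve tending to $\infty$. The curve would eventually lie in the left half-plane. There $z+1+\operatorname{Log}(-z)$, with the principal branch, is a continuous logarithm of $-f$. It would therefore converge to a finite limit along the curve. But its modulus tends to $\infty$. So $0$ is the only finite asymptotic value, and Theorem 1 is proved. ∎

## 3. Supplement: the general criterion for the bungee set

Let $g$ be a transcendental entire function, with Julia set $J(g)$. Sixsmith [Si, Theorem 1.3] proved the following under the stronger assumption that $g:T\to\Delta\setminus\{\alpha\}$ is a universal covering.

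**Theorem 2.** *Let $\Delta$ be an open disc with centre $\alpha\in J(g)$. Suppose that some component $T$ of $g^{-1}(\Delta)$ satisfies $g(T)=\Delta\setminus\{\alpha\}$. Then $BU(g)\cup\{\infty\}$ is connected.*

In this generality we need the following known results, as does [Si].

* **(F1)** (See [Be].) The set $J(g)$ is unbounded and has no isolated points. There is a set $E$ with at most one point such that, if an open set $V$ meets $J(g)$ and $K\subset\mathbb C\setminus E$ is compact, then $g^n(V)\supset K$ for all large $n$.
* **(F2)** ([OS, Theorems 1.1(a) and 1.3(a)].) A Fatou component that meets $BU(g)$ lies in $BU(g)$, and so does almost every point of its boundary with respect to harmonic measure.

*Proof.* We first show that if a bounded open set $U=U_0$ meets $J(g)$, then $\partial U$ meets $BU(g)$.

Choose $R>0$ with $E\subset\{|z|<R\}$. For odd $k$, let $c_k=\infty$ and $\Omega_k=\{|z|>R+k\}$. For even $k$, let $c_k=\alpha$ and let $\Omega_k$ be a fixed disc about $\alpha$, so small that $\overline{\Omega_k}\setminus\{\alpha\}\subset\Delta\setminus g(E)$.

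Given a bounded open set $V=U_{k-1}$ that meets $J(g)$, define bounded open sets $V_n$, $n\ge1$, by

$$
V_n=g^n(V)\quad(k\text{ odd}),\qquad V_n=g\bigl(T\cap g^{n-1}(V)\bigr)\quad(k\text{ even}).
$$

They have three properties.

1. Each compact subset of $\overline{\Omega_k}\setminus\{c_k\}$ lies in $V_n$ for all large $n$.
2. Each $V_n$ misses a neighbourhood of $c_k$.
3. $\partial V_n\cap\overline{\Omega_k}\subset g^n(\partial V)$.

For odd $k$, these follow from (F1), the boundedness of $V_n$, and (3) for $g$.

Let $k$ be even. A compact subset of $\overline{\Omega_k}\setminus\{\alpha\}$ lies in $g(T\setminus E)$. Since $g$ is open, it lies in the image of a compact subset of $T\setminus E$. So (F1) gives property 1. Next, any $w\in\overline{V_n}\cap\Delta$ equals $g(\zeta)$ for some $\zeta\in\overline T\cap g^{n-1}(\overline V)$. As $T$ is a component of $g^{-1}(\Delta)$, we have $\zeta\in T$. Hence $w\ne\alpha$, which gives property 2. If moreover $w\notin V_n$, then $\zeta\in g^{n-1}(\partial V)$, which gives property 3.

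Now proceed as in Lemma 2. Choose $P=V_{m_k}\supset\partial\Omega_k$. By property 2 and (F1), there is a point $x\ne c_k$ in $(J(g)\cap\Omega_k)\setminus\overline P$. Choose $Q=V_{n_k}$ containing $x$, and put $U_k=\Omega_k\cap(Q\setminus\overline P)$. This bounded open set meets $J(g)$, and by property 3 it satisfies (4) for $g$. The compactness argument of Lemma 2 gives a point of $\partial U\cap BU(g)$.

Finally, suppose that $BU(g)\cup\{\infty\}$ is disconnected. Take $U$ as in (5), with $X=BU(g)$. By what we have just shown, $U$ misses $J(g)$. Let $G$ be a Fatou component that meets $U\cap BU(g)$. By (F2), $G\subset BU(g)$. So $G$ misses $\partial U$, and hence $G\subset U$. By (F2) again, $\partial G$ contains a point of $BU(g)$. That point lies in $\overline U\cap J(g)\subset\partial U$, contradicting (5). ∎
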